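\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Harm}{\mathrm{Harm}}

\title{\bf Tractor Actions for Arbitrary Young Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gover, Shaukat and Waldron proposed tractor equations for totally symmetric fields in which mass is a Weyl weight. We give an action principle of this kind for bosonic fields of arbitrary Young symmetry in constant curvature spaces. It is real, local, second order, gauge invariant and Weyl invariant. The new ingredient is an algebraic kernel with one rational factor for each box removed from the Young diagram. After a rescaling of fields the action is polynomial in mass and curvature, and so covers every real mass squared. Away from finitely many masses we prove that it describes exactly one massive field. At the remaining masses part of the multiplet drops out, and we prove, for power series solutions, that what is left is the massless or partially massless field. The flat limit of the action is the sum of massless actions predicted by Brink, Metsaev and Vasiliev, with all relative signs determined.
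\end{abstract}

\section{Introduction}

Gover, Shaukat and Waldron \cite{GSW} showed that massive, massless and partially massless fields can share one Weyl invariant equation, built from the tractor calculus of \cite{BEG}. They treated spins $s\le2$ in detail and conjectured field equations for all totally symmetric tensors. Grigoriev and Waldron proved the conjecture \cite{GW}. Component actions for symmetric tensors are given in \cite{Zin1,HW}.

In dimensions $d\geq5$, however, a general bosonic field is labeled by a Young diagram. In flat space, actions are known for every diagram \cite{SZ,Lab,AGT,Chek}. In (Anti) de Sitter space the gauge invariant field equations are known \cite{Met95,BIS,Skv,AG}, and at that level \cite{BIS} established the flat limit conjectured by Brink, Metsaev and Vasiliev \cite{BMV}. Actions have been found class by class. There are actions for massless fields \cite{ASV,CF}, and for massive fields with at most two rows \cite{Zin2,RM}. Alkalaev and Grigoriev \cite{AG} record the general Lagrangian as unknown and suggest radial reduction as a route to it. Recently Metsaev \cite{Met26} reduced the problem, in the Poincar\'e patch, to non-linear equations for spin operators, which he solved for totally symmetric fields.

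The work closest to ours is that of Biswas and Siegel \cite{BS}, who radially reduced the flat action of Siegel and Zwiebach \cite{SZ} for an arbitrary representation. Our field content and wave operator are tractor versions of theirs. The flat pairing couples a weight $w$ to the weight $1-d-w$, so their reduction produces two real radial modes. These must still be decoupled to obtain a single field. Simple examples are worked out in \cite{BS}, but we know of no explicit decoupling for a general diagram.

We solve this problem by changing the pairing. For a box $x$ of a diagram $Y$, let $k_x$ be its column number minus its row number. The St\"uckelberg fields are labeled by the diagrams $\lambda$ obtained by deleting the bottom boxes of some columns of $Y$. With $\mathcal G$ the tractor wave operator and $\sigma$ the scale, our action is
\begin{equation}\label{main}
S=\frac12\int\sqrt{-g}\;\sigma^{2-d-2w}\,\langle\Phi,\mathcal A\,\mathcal G\,\Phi\rangle\,,\qquad
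\mathcal A\big|_\lambda=\prod_{x\in Y/\lambda}\frac{k_x+w+d-2}{k_x-w-1}\,.
\end{equation}
We allow any diagram with $h\le(d-1)/2$ rows. This covers all tensor representations of the massive little group $SO(d-1)$, except that we do not separate self-dual from anti-self-dual parts.

Theorem~\ref{off} shows that \eqref{main} is gauge invariant and extends it to all real values of the mass squared and curvature. Theorem~\ref{on} proves that it describes one massive field. Theorem~\ref{pm} treats the massless and partially massless points, for every row and depth, and Corollary~\ref{flat} gives their flat limits. The way we find $\mathcal A$, from a commutator with a Casimir, follows the spectrum generating method of Branson, \'Olafsson and {\O}rsted \cite{BOO}.

Section~\ref{tools} assembles the calculus, and Section~\ref{vec} shows the mechanism for vectors. The general theory is in Sections~\ref{arb} and~\ref{gauge}. The Appendices contain the tensor algebra, the component computations and a cohomology calculation.

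\section{Tractors and Ghosts}\label{tools}

We use the conventions of \cite{GSW}, with $d\ge3$. A tractor $V^M=(V^+,V^m,V^-)$ has square $2V^+V^-+V^mV_m$, and $X^M=(0,0,1)$. The tractor connection is $\mathcal D_\mu$, and $\mathsf P$ is the trace of the Schouten tensor. The Thomas operator at weight $w$ and the scale tractor are
\[
D^M=\big((d+2w-2)w,\ (d+2w-2)\mathcal D^m,\ -\mathcal D^2-w\mathsf P\big)\,,\qquad I^M=\tfrac1dD^M\sigma\,.
\]
We assume that $\sigma>0$ and that $\sigma^{-2}g_{\mu\nu}$ has constant sectional curvature $K$. Then $\mathcal D$ is flat and $I$ is parallel. Tractor formulas below assume $K\ne0$.

Two Weyl covariant objects orthogonal to $I$ are
\[
N^M=\frac{I^M}{\sigma}-\frac{I\cdot I}{\sigma^2}X^M\,,\qquad
\widehat D^M=\frac{D^M-\sigma^{-1}X^M\,I\cdot D}{d+2w-2}\,.
\]
The denominator cancels, so $\widehat D$ is a first order operator defined at every weight. It lowers the weight by one. We compute in the Weyl frame $\sigma=1$, where $K=2\mathsf P/d$, $I=(1,0,-K/2)$ and $N=(1,0,K/2)$. The bundle $I^\perp$ is spanned by $N$ and the tangent vectors $v=v^\mu e_\mu$, and
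\begin{equation}\label{frame}
\begin{gathered}
N\cdot N=K\,,\qquad \mathcal D_\mu N=Ke_\mu\,,\qquad \mathcal D_\mu v=\nabla_\mu v-v_\mu N\,,\\
\widehat D=wN+e^\mu\mathcal D_\mu\,,\qquad -I\cdot D=\mathcal D^2+Kw(w+d-1)\,.
\end{gathered}
\end{equation}

We write tensors as polynomials. To $v\in I^\perp$ we attach commuting variables $v_i$, $i=1,\dots,h$, linear in $v$, and derivations $\bar v_i$ with $\bar v_i(v'_j)=\delta_{ij}\,v\cdot v'$. The variables attached to $e^\mu$ are called $a_i^\mu$, and $N_i=\sqrt K\,u_i$. Real tractors have real coefficients when expanded in $a$ and $\sqrt K u$. Following \cite{SZ} we add anticommuting variables $b_i,c_i$. All coefficient functions are ordinary commuting fields.

The algebra $gl(h)$ acts on the label $i$. A polynomial has \emph{shape} $Y=(s_1,\dots,s_h)$ if it is a highest weight vector of weight $Y$. We need two kinds of traces,
\[
T_{ij}=\partial_{a_i}\!\cdot\partial_{a_j}+\partial_{b_i}\partial_{c_j}+\partial_{b_j}\partial_{c_i}\,,\qquad
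\widehat T_{ij}=T_{ij}+\partial_{u_i}\partial_{u_j}\,.
\]
The following operators, summed over $i$, commute with $\widehat T$ and with $gl(h)$:
\[
\begin{gathered}
G_+(v)=v_i\partial_{b_i}-c_i\bar v_i\,,\quad G_-(v)=v_i\partial_{c_i}+b_i\bar v_i\,,\quad J(v,v')=v_i\bar v'_i-v'_i\bar v_i\,,\\
L_+=c_i\partial_{b_i}\,,\qquad L_-=b_i\partial_{c_i}\,,\qquad L_0=c_i\partial_{c_i}-b_i\partial_{b_i}\,.
\end{gathered}
\]
They span an orthosymplectic algebra. The $J$'s rotate vectors, the $L$'s form $sl(2)$ with $[L_+,L_-]=L_0$, and
\begin{equation}\label{osp}
\begin{gathered}
\{G_\pm(v),G_\pm(v')\}=\mp2\,v\cdot v'\,L_\pm\,,\qquad
\{G_+(v),G_-(v')\}=J(v,v')-v\cdot v'\,L_0\,,\\
[L_0,G_\pm]=\pm G_\pm\,,\qquad [L_\pm,G_\mp]=-G_\pm\,,\qquad [L_\pm,G_\pm]=0\,.
\end{gathered}
\end{equation}
The eigenvalue of $L_0$ is the ghost number. A \emph{singlet} is annihilated by $sl(2)$, and $\Pi$ is the $sl(2)$ invariant projector onto singlets. We abbreviate
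\[
G_\pm^\mu=G_\pm(e^\mu)\,,\quad R_\pm=G_\pm(N)\,,\quad J_{\mu\nu}=J(e_\mu,e_\nu)\,,\quad P_\mu=J(e_\mu,N)\,.
\]
Then $\mathcal D_\mu=\nabla_\mu+P_\mu$ and $[\nabla_\mu,\nabla_\nu]=KJ_{\mu\nu}$.

The symmetric bilinear pairing $\langle\ ,\ \rangle$ is fixed by $\langle1,1\rangle=1$ and the adjoints $a^\dagger=\partial_a$, $u^\dagger=\partial_u$, $b^\dagger=\partial_c$, $c^\dagger=\partial_b$. Up to a sign depending on ghost number, it is the complete contraction of tensors. It gives $G_+^\dagger=-G_+$, $L_\pm^\dagger=L_\pm$ and $L_0^\dagger=-L_0$.

Finally, the quadratic Casimirs for the variables $(a)$, $(a,b,c)$ and $(a,u,b,c)$ are
\begin{equation}\label{cas}
\begin{aligned}
C_0&=-\tfrac12J^{\mu\nu}J_{\mu\nu}\,,\\
C&=C_0-2G_+^\mu G_{-\mu}-L_0(L_0+d-2)-4L_+L_-\,,\\
\widehat C&=C-L_0-K^{-1}(P^\mu P_\mu+2R_+R_-)\,.
\end{aligned}
\end{equation}
On traceless polynomials of shape $\lambda$ in the respective variables they take the standard values
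\begin{equation}\label{values}
\sum_{x\in\lambda}(\delta-1+2k_x)\,,\qquad \delta=d,\ d-2,\ d-1\,,
\end{equation}
which we denote by $C_0(\lambda)$, $C(\lambda)$ and $\widehat C(\lambda)$. On arbitrary polynomials of shape $\lambda$ one has $\widehat C=\widehat C(\lambda)-\widehat T_{ij}^\dagger\widehat T_{ij}$.

\section{Vectors}\label{vec}

Take a weight $w\neq-1$ tractor $V=V^\mu e_\mu+V^+N$. By \eqref{frame}, $\widehat D\cdot V=\nabla_\mu V^\mu+K(w+d)V^+$, and the Maxwell-like operator is
\[
\mathcal GV\equiv-I\cdot D\,V-\widehat D(\widehat D\cdot V)
=\big(\nabla_\nu F^{\nu\mu}-m^2\widetilde V^\mu\big)e_\mu-(w+1)\,(\nabla_\mu\widetilde V^\mu)\,N\,.
\]
Here $F$ is the curl of $V_\mu$, while $\widetilde V_\mu=V_\mu-\nabla_\mu V^+/(w+1)$ and $m^2=-K(w+1)(w+d-2)$. These are the Proca equation and mass of \cite{GSW}.

The operator $\mathcal G$ is in general not symmetric, so $\int V\cdot\mathcal GV$ does not give this equation. Let $\mathcal A$ multiply the $N$ component by $-(w+d-2)/(w+1)$ and leave the others alone. One integration by parts then gives
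\[
\frac12\int\sqrt{-g}\;V\cdot\mathcal A\,\mathcal GV=\int\sqrt{-g}\,\Big(-\frac14F_{\mu\nu}F^{\mu\nu}-\frac{m^2}2\,\widetilde V_\mu\widetilde V^\mu\Big)\,.
\]
This is \eqref{main} for a single box.

If we set $V^+=(w+1)\pi$, the action depends on $w$ only through $m^2$, and it makes sense for every real $m^2$. At $m^2=0$ the field $\pi$ drops out and Maxwell theory remains. The same steps work for every diagram.

\section{Arbitrary Young Diagrams}\label{arb}

Fix $Y=(s_1,\dots,s_h)$ with $s_h\geq1$, $2h\le d-1$ and $s$ boxes in all. Write $\lambda\prec Y$ when
\[
s_1\ge\lambda_1\ge s_2\ge\dots\ge s_h\ge\lambda_h\ge0\,.
\]
Then $Y/\lambda$ consists of \emph{bottom boxes}, meaning the lowest boxes of their columns. The numbers
\[
\epsilon_x=k_x+\tfrac{d-3}2
\]
are non-negative on $Y$, and they strictly increase along the bottom boxes from left to right.

Let $\W$ be the space of polynomials of shape $Y$ annihilated by all $\widehat T_{ij}$, and let $\W^0$ be the space of those annihilated by all $T_{ij}$. Pieri's rule gives
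\[
\W^0=\bigoplus_{\lambda\prec Y}[\lambda]\,.
\]
Here $[\lambda]$ is the part of \emph{type} $\lambda$, that is, the part lying in the representation $\lambda$ of the $gl(h)$ which acts on $(a,b,c)$ alone. It has degree $|Y/\lambda|$ in $u$. It is a copy of the traceless polynomials of shape $\lambda$ in $(a,b,c)$, whose singlets are the flat massless multiplet of \cite{SZ}.

Orthosymplectic tensors are not always completely reducible, so the corresponding decomposition of $\W$ needs a proof. It is given in Appendix~\ref{algebra}.

\begin{proposition}\label{branch}
There is an orthogonal decomposition $\W=\bigoplus_{\lambda\prec Y}\W_\lambda$ with the following properties.
\begin{enumerate}
\item[(a)] Elements of $\W_\lambda$ contain only the $u$-degrees $|Y/\lambda|,|Y/\lambda|-2,\dots$. Taking the leading term in $u$ is an isomorphism $\W_\lambda\to[\lambda]$ commuting with $G^\mu_\pm$, $sl(2)$ and $O(d-1,1)$. In particular $C=2\sum_{x\in\lambda}\epsilon_x$ on $\W_\lambda$.
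\item[(b)] The pairing on $\W_\lambda$ is non-degenerate and is a positive multiple of the pairing on $[\lambda]$.
\item[(c)] On $\W$ we have $u_i\partial_{b_i}-c_i\partial_{u_i}=\sum_x(r_x-r_x^\dagger)$. The sum is over bottom boxes, and $r_x$ maps $\W_\lambda$ to $\W_{\lambda-x}$ (to zero if there is no such summand).
\item[(d)] The operator $\rho=\sum_xr_x$ acts on leading terms as $u_i\partial_{b_i}$. It squares to zero and has no cohomology in positive degree $|Y/\lambda|$.
\end{enumerate}
\end{proposition}

The decomposition uses only the tractor metric and the line spanned by $N$ in $I^\perp$, so it is Weyl invariant.

\subsection{Off-Shell Approach}

Our field $\Phi$ is a weight $w$ tractor with values in the singlets of $\W$. For one row it is a double traceless tensor in $d+1$ dimensions, which is the field count of \cite{GSW}. On tractors of any weight $w'$, define
\[
q_\pm=G_\pm^M\widehat D_M=G^\mu_\pm\mathcal D_\mu+w'R_\pm\,.
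\]
The wave operator and gauge transformations are
\begin{equation}\label{G}
\mathcal G=-\sigma^{-1}I\cdot D-q_+q_-\,,\qquad \delta\Phi=\Pi\,q_+\Xi\,,
\end{equation}
where $\Xi$ is $\W$-valued, of ghost number $-1$ and weight $w+1$. No differential constraints are imposed on $\Phi$ or $\Xi$. The action is \eqref{main}, with $\mathcal A$ acting on $\W_\lambda$ by the stated number. It is Weyl invariant because $\mathcal G\Phi$ has weight $w-2$ and $\sqrt{-g}$ has weight $d$.

To state its component form, set $\nu=w+\frac{d-1}2$ and
\begin{equation}\label{mass}
\mu^2=-K\big[w(w+d-1)-s\big]\,.
\end{equation}
Each bottom box is given its own mass,
\begin{equation}\label{box}
m_x^2=\mu^2+K\big[(k_x-1)(k_x+d-2)-s\big]=K(\epsilon_x^2-\nu^2)\,.
\end{equation}
On $\W$-valued fields with real coefficients in $(a,u,b,c)$, define
\begin{equation}\label{ops}
\begin{aligned}
Q&=G_+^\mu\nabla_\mu+\sum_x\big(r_x+m_x^2\,r_x^\dagger\big)\,,&\qquad B\big|_{\W_\lambda}&=\prod_{x\in Y/\lambda}m_x^2\,,\\
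\mathcal H&=\nabla^2-\mu^2-K\big(C_0-C_0(Y)\big)\,,&\qquad \mathcal E&=\mathcal H+QL_-Q\,.
\end{aligned}
\end{equation}
These expressions are polynomial in $\mu^2$ and $K$, and $w$ no longer appears in them.

\begin{theorem}\label{off}
For all real $\mu^2$ and $K$, the action for a singlet field $\phi$,
\begin{equation}\label{comp}
S=\frac12\int\sqrt{-g}\,\Big(\langle\phi,B\mathcal H\phi\rangle+\langle Q\phi,BL_-Q\phi\rangle\Big)\,,
\end{equation}
has field equation $B\mathcal E\phi=0$. Both $S$ and $\mathcal E\phi$ are invariant under $\delta\phi=\Pi Q\xi$, where $\xi$ has ghost number $-1$.

Suppose also that $K\neq0$, that $w$ is real, and that $w\ne k_x-1$ for all bottom boxes. Then the rescaling
\[
\Phi=Z\phi\,,\qquad \Xi=Z\xi\,,\qquad Z\big|_{\W_\lambda}=\prod_{x\in Y/\lambda}\sqrt K\,(w+1-k_x)
\]
identifies \eqref{comp} and its gauge invariance with \eqref{main} and \eqref{G}.
\end{theorem}

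\begin{proof}
We begin under the hypotheses of the second part. By Proposition~\ref{branch}(a), $Z$ takes real fields to real tractors for either sign of $K$. Appendix~\ref{components} shows that the operator
\begin{equation}\label{Qw}
Q_w=G_+^\mu\nabla_\mu+\nu R_++\tfrac12[C,R_+]
\end{equation}
satisfies
\begin{equation}\label{three}
Q_w^2=-L_+\mathcal H\,,\qquad \mathcal G\Phi=(\mathcal H+Q_wL_-Q_w)\Phi\,,\qquad \Pi q_+\Xi=\Pi Q_w\Xi\,.
\end{equation}
Now $R_+=\sqrt K\sum_x(r_x-r_x^\dagger)$, and $r_x$ lowers $C$ by $2\epsilon_x$. Hence
\[
Q_w=G_+^\mu\nabla_\mu+\sqrt K\sum_x\big[(\nu-\epsilon_x)\,r_x-(\nu+\epsilon_x)\,r_x^\dagger\big]\,.
\]
The factors of $Z$ are $\sqrt K(\nu-\epsilon_x)$ and those of $\mathcal A$ are $(\epsilon_x+\nu)/(\epsilon_x-\nu)$. Therefore
\[
Z^{-1}Q_wZ=Q\,,\qquad Z\mathcal AZ=B\,.
\]
So \eqref{main} equals $\frac12\int\sqrt{-g}\,\langle\phi,B\mathcal E\phi\rangle$, and the gauge transformations agree.

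We also have
\begin{equation}\label{nil}
Q^2=-L_+\mathcal H\,,\qquad [Q,L_+]=[\mathcal H,Q]=[\mathcal H,L_\pm]=0\,.
\end{equation}
The first relation comes from \eqref{three}. The others follow from \eqref{osp} and from the fact that the Lichnerowicz operator $\nabla^2-KC_0$ commutes with $\nabla$ and with Lorentz invariant algebraic maps. After use of $[\nabla_\mu,\nabla_\nu]=KJ_{\mu\nu}$, the relations \eqref{nil} are matrix identities polynomial in $(\mu^2,K)$. They hold on an open set of these parameters, hence for all values. From now on $\mu^2$ and $K$ are arbitrary.

For a singlet $\phi$, the field $Q\phi$ has ghost number one and is killed by $L_+$. Thus $L_+L_-Q\phi=Q\phi$. It follows that $L_+\mathcal E\phi=Q^2\phi=0$, so $\mathcal E\phi$ is a singlet. Under the integral $G_+^\mu\nabla_\mu$ is symmetric, and $Br_x=m_x^2r_xB$. These facts give
\begin{equation}\label{sym}
Q^\dagger B=BQ\,.
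\end{equation}
Hence $B\mathcal E$ is symmetric and \eqref{comp} equals $\frac12\int\sqrt{-g}\,\langle\phi,B\mathcal E\phi\rangle$. The pairing is non-degenerate on singlets because the $sl(2)$ Casimir is symmetric. The field equation is therefore $B\mathcal E\phi=0$.

For gauge invariance we use the BRST complex familiar from flat space \cite{SZ,AGT}. In degree $n$ it consists of pairs $(\phi,\chi)$ of $\W$-valued fields with ghost numbers $(n,n-1)$. Its differential is
\[
\Omega(\phi,\chi)=(Q\phi+L_+\chi,\ \mathcal H\phi-Q\chi)\,,
\]
and $\Omega^2=0$ by \eqref{nil}. In a finite dimensional $sl(2)$ module, $L_+$ is a bijection from weight $-1$ to weight $1$. Also, the weight zero space is the direct sum of the singlets and the image of $L_+$.

It follows that a degree zero pair with singlet $\phi$ is closed exactly when $\chi=-L_-Q\phi$ and $\mathcal E\phi=0$. Given $\xi$, we can choose $\zeta$ so that $\Omega(\xi,\zeta)$ has first entry $\Pi Q\xi$. This pair is closed, so $\mathcal E\,\Pi Q\xi=0$. As $B\mathcal E$ is symmetric, $S$ is invariant too.
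\end{proof}

Adding a suitable $\Omega(0,\zeta)$ makes the first entry of any degree zero pair a singlet. The last step of the proof therefore also gives
\begin{equation}\label{H0}
H^0(\W)=\{\text{singlets }\phi\text{ with }\mathcal E\phi=0\}\big/\{\Pi Q\xi\}\,,
\end{equation}
where $H^n(\W)$ denotes the cohomology of $\Omega$.

The form \eqref{comp} includes flat space and the heavy de Sitter fields with imaginary $\nu$. Neither is reached by a real Weyl weight.

\subsection{On-Shell Approach}

Let $\Sol(Y,\mu^2)$ be the space of tensors $\varphi(a)$ of shape $Y$ that obey the Fierz equations
\begin{equation}\label{fierz}
(\nabla^2-\mu^2)\varphi=0\,,\qquad \partial_{a_i}\!\cdot\nabla\varphi=0\,,\qquad \partial_{a_i}\!\cdot\partial_{a_j}\varphi=0\,.
\end{equation}
The invariant vector $\widetilde V_\mu$ has an analog for every diagram. Let $\phi^0\in\W^0$ be the sum of the leading terms of the $\W_\lambda$ components of $\phi$, and put
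\begin{equation}\label{theta}
\Theta\phi=\text{traceless part of }\ \phi^0\big|_{b=c=0,\ u_i=-a_i\cdot\nabla}\,,
\end{equation}
with the derivatives acting on the coefficient functions. Their order does not matter. Indeed the operators $a_i\cdot\nabla$ preserve the ideal generated by the $a_k\cdot a_l$, and their commutators $Ka_i^\mu a_j^\nu J_{\mu\nu}$ take values in it.

\begin{theorem}\label{on}
For all $\mu^2$ and $K$, and on any open set, $\Theta$ is a bijection from smooth solutions of $\mathcal E\phi=0$, modulo gauge transformations, onto $\Sol(Y,\mu^2)$. In particular, if no $m_x^2$ vanishes, the action \eqref{comp} describes exactly one massive field of shape $Y$.
\end{theorem}

\begin{proof}
We use \eqref{H0} and grade pairs by $\ell=|Y/\lambda|$. The only part of $\Omega$ that raises $\ell$ is $(\phi,\chi)\mapsto(\rho\phi,-\rho\chi)$. The top component of a closed degree zero pair is thus $\rho$-closed. If it has $\ell>0$, it is $\rho$-exact by Proposition~\ref{branch}(d), and subtracting an $\Omega$-exact pair lowers the top value of $\ell$. This step solves only algebraic equations.

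After finitely many steps the pair lies in $\W_Y=[Y]$ and is killed by $u_i\partial_{b_i}$. It is then independent of $u$ and $b$. Ghost number forces $\chi=0$ and $\phi=\varphi(a)$, a traceless tensor of shape $Y$. For such a tensor
\[
Q\varphi=-c_i\,\partial_{a_i}\!\cdot\nabla\varphi\,,\qquad \mathcal H\varphi=(\nabla^2-\mu^2)\varphi\,.
\]
So the pair is closed precisely when \eqref{fierz} holds.

Since $\Theta\varphi=\varphi$, it remains to show that $\Theta(Q\xi+L_+\zeta)=0$. Terms containing $c$ drop out. The remaining part of $G_+^\mu\nabla_\mu+\rho$ is $(a_i\cdot\nabla+u_i)\partial_{b_i}$, which the substitution in \eqref{theta} kills. Finally, the ghost free part of the leading term of $r_x^\dagger\xi$ is an algebraic, $O(d-1,1)$ invariant image of tensors of lower rank. It is therefore a pure trace.

If no $m_x^2$ vanishes, $B$ is invertible and the field equation is $\mathcal E\phi=0$.
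\end{proof}

The proof applies equally to formal power series at a point.

\section{Massless and Partially Massless Fields}\label{gauge}

Let $K\ne0$ and suppose that $m^2_{x_0}=0$ for a bottom box $x_0$. By \eqref{box}, no other box mass vanishes. Say that $x_0$ is the $t$-th box from the right in row $p$, so that $1\le t\le s_p-s_{p+1}$, with $s_{h+1}=0$. Then $\mu^2$ is given by \eqref{mass} at
\[
w=k_{x_0}-1=s_p-p-t\,.
\]
These are the special weights of \cite{AG}, and for one row they are those of \cite{GSW}. Let $\widetilde Y$ be $Y$ with $t$ boxes removed from row $p$. Let $\tilde\mu^2$ be the mass \eqref{mass} for the diagram $\widetilde Y$ at weight $w+t$, that is,
\[
\tilde\mu^2=\mu^2-Kt(d+2w+t)=\mu^2+K\big(C_0(\widetilde Y)-C_0(Y)\big)\,.
\]

The kernel of $B$ is
\[
\mathcal N=\bigoplus_{\lambda\prec Y,\ \lambda\subseteq\widetilde Y}\W_\lambda\,,
\]
and $Q$ preserves it by \eqref{sym}. The components of $\phi$ in $\mathcal N$ therefore drop out of \eqref{comp}. The surviving fields are those with $x_0\in\lambda$, and their equation is $\mathcal E\phi=0$ in $\W/\mathcal N$. When $\epsilon_{x_0}>0$, this theory is also the tractor action \eqref{main} at the dual weight $1-d-w$, where $\mathcal A$ has a zero.

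Write $\nabla^t_Y\eta$ for the traceless, shape $Y$ part of the $t$-th derivative of a tensor $\eta$ of shape $\widetilde Y$.

\begin{theorem}\label{pm}
Work with formal power series at any point. When $K\neq0$ and $m_{x_0}^2=0$, the solutions of the action \eqref{comp} for the surviving fields, modulo gauge transformations, form the space
\[
\Sol(Y,\mu^2)\big/\,\nabla_Y^t\,\Sol(\widetilde Y,\tilde\mu^2)\,.
\]
This is the depth $t$ gauge field associated with row $p$.
\end{theorem}

\begin{proof}
The argument for \eqref{H0} applies to $\W/\mathcal N$, so we must compute the third term of the exact sequence
\[
H^0(\mathcal N)\to H^0(\W)\to H^0(\W/\mathcal N)\to H^1(\mathcal N)\,.
\]
Let $\mathcal F$ be the space of pairs with values in $\W_{\widetilde Y}$ whose leading terms are independent of $b$. Both $\rho$ and $L_+$ vanish on it. The only box that can be added to $\widetilde Y$ inside $Y$ is $x_0$, whose mass is zero. Thus $\mathcal F$ is a subcomplex, and $H^0(\mathcal F)=\Sol(\widetilde Y,\tilde\mu^2)$.

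Appendix~\ref{series} proves that $H^1(\mathcal N)=0$ and that $H^0(\mathcal F)\to H^0(\mathcal N)$ is onto. By Theorem~\ref{on}, the space we want is therefore $\Sol(Y,\mu^2)/\Theta H^0(\mathcal F)$.

The element of $[\widetilde Y]\subset\W^0$ that corresponds to $\eta$ is the shape $Y$ projection of the product of $\eta$ with $t$ copies of the unit vector along $N$. The map $\Theta$ replaces that vector by $-\nabla$ and removes traces. Up to normalization this is $\nabla_Y^t\eta$.
\end{proof}

Let $B_\lambda$ be the value of $B$ on $\W_\lambda$. Let $S_\lambda$ be the flat massless action of \cite{SZ} for shape $\lambda$. It is \eqref{comp} on $[\lambda]$ with $B=1$, $Q=G_+^\mu\partial_\mu$ and $\mathcal H=\partial^2$.

\begin{corollary}\label{flat}
Let $K\to0$ with fixed sign, keeping $m^2_{x_0}=0$. After constant rescalings of the fields,
\[
S\longrightarrow\sum_{\lambda\prec Y,\ x_0\in\lambda}\operatorname{sgn}(B_\lambda)\,S_\lambda\,,\qquad
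B_\lambda=\prod_{x\in Y/\lambda}K(\epsilon_x^2-\epsilon_{x_0}^2)\,.
\]
For $K<0$ all signs are positive exactly when $x_0$ is in the last column. For $K>0$ they are all positive exactly when $x_0$ is in the last row.
\end{corollary}

\begin{proof}
Use $|B|^{1/2}\phi$ as the field. This replaces $B$ by its sign and multiplies both $r_x$ and $r_x^\dagger$ in $Q$ by coefficients of size $|m_x^2|^{1/2}$. These tend to zero, as do the mass terms in $\mathcal H$. Proposition~\ref{branch}(b) then gives the limit.

All $B_\lambda$ are positive exactly when $m_x^2>0$ for every box that can be removed while $x_0$ is kept. For $K<0$ this says that no such box lies to the right of $x_0$. For $K>0$ it says that none lies to the left.
\end{proof}

This is the spectrum of \cite{BMV,BIS}, now obtained as a limit of actions. The cases with equal signs are the ones known to be unitary \cite{Met95,BBB}. For massive fields, all kinetic terms have the standard sign exactly when every $m_x^2$ is positive. By \eqref{box} this is one inequality, set by the first column in de Sitter space and by the last in Anti de Sitter space.

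For spin two, the box masses are the Pauli--Fierz mass $m^2$ and $m^2-(d-2)K$. The tensor, vector and scalar enter with weights $1$, $m^2$ and $m^2(m^2-(d-2)K)$. Their zeros are the graviton and the partially massless field of \cite{GSW}.

For the hook $Y=(2,1)$, the box masses are $-Kw(w+d-1)$ and $-K(w+2)(w+d-3)$. At $w=0$ the hook survives together with a symmetric tensor of weight $B_{(2)}=-2K(d-3)$. This is the multiplet found in \cite{BMV}.

For a three row example take $Y=(3,2,1)$ with $d\ge7$. The box masses, from left to right, are
\[
m^2-2(d-5)K\,,\qquad m^2\,,\qquad m^2+2(d-1)K\,,
\]
where $m^2=\mu^2-(d+4)K$. The eight multiplets are weighted by the products of subsets of these three numbers. Four multiplets survive at each of the three gauge points.

\section{Conclusions}

One tractor action describes free bosonic fields of every Young symmetry in constant curvature spaces. In components it differs from the flat St\"uckelberg action in only two ways. The d'Alembertian becomes the Lichnerowicz operator, shifted by a constant, and each column of the diagram has its own mass \eqref{box}. The gauge points, the flat limits and the signs of the kinetic terms can all be read from these masses.

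Theorem~\ref{on} holds for smooth fields on any open set. Theorem~\ref{pm} is proved only for power series, because reaching the Fierz gauge for a gauge field requires solving differential equations. Our sign statements concern kinetic terms, and we have not constructed Hilbert spaces.

Fermions are a natural next case, since radial reduction applies to them \cite{BS}. The first thing needed is a spinor version of Proposition~\ref{branch}. The action \eqref{comp} also supplies a quadratic term from which interactions of general mixed symmetry fields can be studied.

\appendix

\section{Mixed Symmetry Tensor Algebra}\label{algebra}

Here we prove Proposition~\ref{branch}. For a list of vector variables, $\Harm$ denotes the polynomials killed by all of their Lorentz traces. We start from a classical fact.

\begin{lemma}\label{koszul}
Let $y_1,\dots,y_n$ be $d$-vectors with $2n\le d+1$. The Koszul complex of the operators $\partial_{y_I}\!\cdot\partial_{y_J}$, $I\le J$, acting on polynomials, is exact in positive degrees. So is the Koszul complex of any subset of them acting on the joint kernel of the rest.
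\end{lemma}

\begin{proof}
The complex $n$-tuples that span an isotropic $k$-plane form a set which is empty or has dimension $k(d-k)-\frac12k(k+1)+kn$. The increments of this expression are $d+n-3k+1\ge0$ for $k\le n$. So it is at most $nd-\frac12n(n+1)$. Hence the quadrics $y_I\cdot y_J$ form a regular sequence, as does every subset of them. Dualizing gives the first claim. The second follows by viewing the full Koszul complex as a double complex.
\end{proof}

\paragraph{Leading terms.} The operators $T_{ij}$ commute with each other, as do the $\widehat T_{ij}$. Both differ from $\partial_{a_i}\!\cdot\partial_{a_j}$ by terms that lower the degree in $(u,b,c)$. By Lemma~\ref{koszul}, every homogeneous element of $\Harm(a)\otimes\R[u,b,c]$ can be completed, order by order, to a solution of either set of trace conditions. This respects $gl(h)$, so $\dim\W=\dim\W^0$.

Filter $\W$ by degree in $u$. Leading terms lie in $\W^0$, and the equality of dimensions gives $\operatorname{gr}\W=\W^0$.

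Next filter $\W^0$ by degree in $c$. The graded space is the shape $Y$ part of $\Harm(a)\otimes\R[u,b,c]$. On it, $\{u_i\partial_{b_i},b_j\partial_{u_j}\}$ counts the degree in $u$ and $b$. So $u_i\partial_{b_i}$ has no cohomology in positive $u$-degree, either there or on $\W^0$.

\paragraph{Non-degeneracy.} The pairing is non-degenerate on the space $\mathcal P_Y$ of all polynomials of shape $Y$, since $\dagger$ exchanges the raising and lowering operators of $gl(h)$. The traces commute with $\widehat C$, and they embed $\mathcal P_Y/\W$ in a sum of spaces $\mathcal P_\lambda$, where $\lambda\subset Y$ has two boxes fewer. By induction, every eigenvalue of $\widehat C$ on $\mathcal P_Y/\W$ is $\widehat C(\lambda)$ for some $\lambda\subset Y$ with at least two boxes fewer.

Each box contributes $2\epsilon_x+1>0$ to \eqref{values}, so these eigenvalues differ from $\widehat C(Y)$. Thus $\W$ is a full generalized eigenspace of the symmetric operator $\widehat C$. It is therefore non-degenerate, and the orthogonal projector $\pi:\mathcal P_Y\to\W$ is a polynomial in $\widehat T^\dagger_{ij}\widehat T_{ij}$.

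The same argument with $C$ shows that each $[\lambda]$ is non-degenerate. There a box contributes $2\epsilon_x\geq 0$, which vanishes for at most one box.

\paragraph{Splitting.} Let $E=\R^{d|2}$ be the superspace with coordinates $(a,b,c)$. The Brauer algebra with parameter $d-2$ acts on $E^{\otimes n}$ \cite{LZ}. It is generated by the transpositions $s_{lk}$ and by the operators $e_{lk}$ that contract two slots and reinsert the metric. Nazarov \cite[Section 2]{Naz} proved that the elements
\[
z_k=\tfrac{d-3}2+\sum_{l<k}(s_{lk}-e_{lk})
\]
commute, that $e_{k,k+1}(z_k+z_{k+1})=0$, and that $p_j=\sum_kz_k^j$ is central for odd $j$. Since $z_{n-1}+z_n$ divides $z_{n-1}^j+z_n^j$, the $p_j$ commute with contraction of the last two slots. By centrality they commute with every contraction.

On tensors over $E\oplus\R N$, let $p_j$ act on the slots that lie in $E$. These operators commute with permutations and with the traces $\widehat T$, so they act on $\W$. They are symmetric, they preserve $u$-degree, and they commute with $G^\mu_\pm$, $sl(2)$ and $O(d-1,1)$. On traceless tensors the $z_k$ reduce to shifted Jucys--Murphy elements of the symmetric group. Hence $p_j=\sum_{x\in\lambda}\epsilon_x^j$ on $[\lambda]$.

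Two diagrams $\lambda,\lambda'\prec Y$ differ by bottom boxes, and these have distinct $\epsilon_x\ge0$. By Vandermonde's determinant, the $p_j$ distinguish $\lambda$ from $\lambda'$ unless they differ by a single box with $\epsilon_x=0$. In that case the reflection $u\to-u$ distinguishes them.

Each joint eigenvalue of the $p_j$ and the reflection thus occurs in exactly one summand $[\lambda]$ of $\operatorname{gr}\W$. Define $\W_\lambda$ to be the corresponding generalized eigenspace in $\W$. It maps isomorphically onto $[\lambda]$, so it is an honest eigenspace. Different eigenspaces are orthogonal. This proves (a).

\paragraph{The operators $r_x$.} The operator $u_i\partial_{b_i}-c_i\partial_{u_i}$ raises $|Y/\lambda|$ by at most one. Being antisymmetric, it also lowers it by at most one. It is odd under $u\to-u$, so it changes $|Y/\lambda|$ by exactly one. The raising part acts on leading terms as $u_i\partial_{b_i}$, which removes one box from the type. The lowering part is minus its adjoint. With the cohomology computed above, this proves (c) and (d).

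\paragraph{Positivity.} For $f,f'\in[\lambda]$, evaluate $\langle\pi f,\pi f'\rangle$ by commuting each $T$ past each $T^\dagger$. The commutators $[T,T^\dagger]$ are linear in the $gl(h)$ generators on $(a,b,c)$, with the diagonal ones shifted by $(d-2)/2$. Pieri's rule is multiplicity free, so the result is $\gamma\langle f,f'\rangle$ for a number $\gamma$. Given the polynomial defining $\pi$, this number depends only on $\lambda_i+\frac{d-2}2$ and $s_i+\frac{d-2}2$.

The same number therefore arises without ghosts in Euclidean space of dimension $d-2+2\lambda_h$, if $\lambda_h$ is subtracted from every row of $\lambda$ and $Y$. The shortened $\lambda$ has at most $h-1$ rows, so non-zero traceless tensors of that shape exist there. The Euclidean pairing is positive definite, whence $\gamma\ge0$.

The projector $\pi$ commutes with the $p_j$ and the reflection, so it maps $[\lambda]$ into $\W_\lambda$. If $F'\in\W_\lambda$ has leading term $f'$, then $\langle\pi f,F'\rangle=\langle f,f'\rangle$. Non-degeneracy now shows that $\pi:[\lambda]\to\W_\lambda$ is bijective, that $\gamma\ne0$, and that $\pi f'=\gamma F'$. The pairing on $\W_\lambda$ is thus $\gamma^{-1}$ times that on $[\lambda]$. This proves (b).

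\section{Tractor Component Expressions}\label{components}

We prove \eqref{three}. Assign the weight $w-n$ to a tractor of ghost number $n$. Then $q_+$ and $-I\cdot D$ become
\[
q=G_+^\mu\mathcal D_\mu+R_+(w-L_0)\,,\qquad \Box=\mathcal D^2+K(w-L_0)(w-L_0+d-1)\,.
\]
We use \eqref{osp} together with
\[
[P_\mu,G_\pm^\nu]=-\delta_\mu^\nu R_\pm\,,\qquad [P_\mu,R_\pm]=KG_{\pm\mu}\,.
\]
Since $\mathcal D$ is flat, at weight $w'$ we find
\[
\big(G_+^\mu\mathcal D_\mu+(w'-1)R_+\big)\big(G_+^\nu\mathcal D_\nu+w'R_+\big)=-L_+\big[\mathcal D^2+Kw'd+Kw'(w'-1)\big]\,.
\]
That is, $q^2=-L_+\Box$. Also $qL_+=L_+(q-2R_+)$.

From \eqref{cas},
\[
\tfrac12[C,R_+]=G_+^\mu P_\mu-R_+\big(L_0+\tfrac{d-1}2\big)+2L_+R_-\,.
\]
So \eqref{Qw} says that
\[
Q_w=q+2L_+R_-=q-2R_++2R_-L_+\,.
\]
As $\Pi L_+=0$, the third identity of \eqref{three} follows.

Squaring, and using $R_-L_+R_-=KL_+L_-+R_+R_-$, gives
\[
Q_w^2=-L_+H\,,\qquad H=\Box-2\{q,R_-\}-4KL_+L_-\,.
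\]
Here $\mathcal D^2=\nabla^2+2P^\mu\nabla_\mu+P^\mu P_\mu$ and
\[
\{q,R_-\}=P^\mu\nabla_\mu+P^\mu P_\mu+KG_+^\mu G_{-\mu}+R_+R_--KL_0(w-L_0)\,.
\]
The terms with one derivative cancel in $H$, and comparison with \eqref{cas} yields
\begin{align*}
H&=\nabla^2-P^\mu P_\mu-2R_+R_--2KG_+^\mu G_{-\mu}-4KL_+L_-\\
&\qquad-KL_0(L_0+d-1)+Kw(w+d-1)\\
&=\nabla^2+K\big[\widehat C-C_0+w(w+d-1)\big]\,.
\end{align*}
On $\W$ we have $\widehat C=C_0(Y)-s$, so $H=\mathcal H$ by \eqref{mass}. This is the first identity.

For a singlet $\Phi$ put $\chi=-L_-Q_w\Phi=(q_--2R_-)\Phi$. Then $L_+\chi=-(q-2R_+)\Phi$. At ghost number $-1$ the operator $q-2R_+$ is $q_+$ at weight $w-1$, which is the weight of $q_-\Phi$. Hence
\[
Q_w\chi=q_+q_-\Phi-2\{q-2R_+,R_-\}\Phi=q_+q_-\Phi-2\{q,R_-\}\Phi\,,
\]
because $\{R_+,R_-\}=-KL_0$ kills $\Phi$. Subtracting this from $H\Phi=\Box\Phi-2\{q,R_-\}\Phi$ gives $\mathcal G\Phi$. This is the second identity.

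\section{Power Series Solutions}\label{series}

We prove the two facts used in Theorem~\ref{pm}. Identify $\W$ with $\W^0$ by leading terms, and expand in normal coordinates $y$ and an orthonormal frame. Give a monomial in a pair $(\phi,\chi)$ the order
\[
s\deg_y-(s+1)\deg_u-\deg_c\,,
\]
increased by $s-1$ if it lies in the entry $\chi$. Filter pairs by their lowest order.

Three terms of $\Omega$ lower the order by $s+1$. They are $\partial_y^2$ in $\mathcal H$, the term $-c_i\,\partial_{a_i}\!\cdot\partial_y$ in $Q$, and $\rho$. All other terms lower it by at most $s$. In particular $r_x^\dagger$ raises it, since it lowers $\deg_u$ by one and $\deg_c$ never exceeds $s$. The graded differential is thus $\kappa\pm\rho$, where $\kappa$ is the Koszul differential of $\partial_y^2$ and the $\partial_{a_i}\!\cdot\partial_y$.

The filtration is complete. So whenever the graded cohomology vanishes in some degree, the cohomology itself vanishes there, by solving order by order.

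By Appendix~\ref{algebra}, the graded complex for $\mathcal N$ has entries in the part of
\[
\R[y]\otimes\Harm(a)\otimes\R[u,b,c]
\]
of shape $Y$ and types $\lambda\subseteq\widetilde Y$. The differential $\kappa$ preserves shape and type. Apply Lemma~\ref{koszul} to the $h+1$ vectors $(y,a_i)$, which is allowed because $2h+2\le d+1$. The cohomology of $\kappa$ is then the corresponding part of
\begin{equation}\label{page}
\Harm(y,a)\otimes\R[u,b]\,,
\end{equation}
placed in the entry $\phi$. The graded cohomology is that of $\rho$ on this space. There are no positive ghost numbers in \eqref{page}, so $H^1(\mathcal N)=0$.

In degree zero the graded cohomology is the $b$-independent part of \eqref{page}, modulo the image of $\rho$. We claim that only the type $\widetilde Y$ contributes. Let $\lambda\prec Y$ with $\lambda\subsetneq\widetilde Y$, and put $\ell=|Y/\lambda|$. Choose $\lambda'\subseteq\widetilde Y$ obtained by adding one box to $\lambda$. With $\mathbb S_\lambda$ the irreducible $gl(h)$ modules, consider
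\[
\mathbb S_Y\to\mathbb S_{\lambda'}\otimes\mathrm{Sym}^{\ell-1}\R^h\to\mathbb S_\lambda\otimes\R^h\otimes\mathrm{Sym}^{\ell-1}\R^h\to\mathbb S_\lambda\otimes\mathrm{Sym}^{\ell}\R^h\,.
\]
The first two maps are Pieri inclusions and the last is multiplication. Olver's lemma \cite[Lemma 1.6]{SW} states that removing the boxes of a horizontal strip one at a time by Pieri inclusions, and then symmetrizing, gives a non-zero map. So this composite is non-zero.

Read the middle $\R^h$ as the span of the $b_i$, and the symmetric powers as polynomials in $u$. The first two maps then produce elements of type $\lambda'$ that are linear in $b$, and the last map is $\rho$. Since $\mathbb S_Y$ occurs only once in the target, every $b$-independent element of type $\lambda$ is $\rho$-exact within $\mathcal N$. This proves the claim.

The graded complex of $\mathcal F$ is the $b$-independent part of type $\widetilde Y$, with differential $\kappa$. By Lemma~\ref{koszul} it has no cohomology in degree one. By the claim, its degree zero cohomology maps onto the graded cohomology for $\mathcal N$. The quotient complex therefore has no graded cohomology in degree zero, and hence no cohomology in degree zero. It follows that $H^0(\mathcal F)\to H^0(\mathcal N)$ is onto.

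\end{document}
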